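# Exact Ising Criticality in a Three-Dimensional Hard-Sphere Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the hard-sphere lattice gas with nearest neighbour exclusion and a single activity, on the body-centred cubic and simple cubic lattices with an explicit periodic set of sites blocked. We prove that near its transition the gas is exactly equivalent to a three-dimensional Ising ferromagnet with finite-range pair interactions in zero field. There is one critical activity, the transition is continuous, and the staggered density and staggered compressibility have the finite-size exponents of the ferromagnet. With free boundaries these exponents, if they exist, obey $1/2\le\beta/\nu\le1$ and $1\le\gamma/\nu\le2$. This excludes, for these gases, the values $0.311(8)$ and $2.38(2)$ proposed for a separate hard-sphere universality class. The lattices without blocked sites remain open.

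---

The subject of this letter is the lattice gas in which a site holds at most one atom and no two atoms are nearest neighbours. All sites have the same activity $z$. On a set of $V$ sites the grand partition function is
$$\Xi_V(z)=\sum z^N,\tag{1}$$
where the sum runs over the allowed configurations and $N$ is the number of atoms. The model has been examined on the square lattice [1], the triangular lattice [2], the simple cubic (sc) and body-centred cubic (bcc) lattices [3–8], hypercubic lattices [9, 10], trees [11, 12], and decorated lattices [11, 13].

Yamagata [5] estimated $\beta/\nu=0.311(8)$ and $\gamma/\nu=2.38(2)$ on the bcc lattice, in agreement with his sc values [4]. He concluded that three-dimensional hard-sphere lattice gases lie outside the Ising class. Later simulations [6–8] found Ising exponents. We know of no proof that a three-dimensional gas of the form (1) has an Ising critical point, or even a continuous transition.

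The closest rigorous result is that of Häggström [13], who built periodic graphs with a single threshold between uniqueness and coexistence. His theorem does not give the order of the transition or its exponents. The decoration transformation [14] maps the gas on a bond-decorated lattice to an Ising model in a field, but two activities must then be tuned to reach the critical point.

Our purpose is to obtain an exact Ising critical point with one activity, inside the two lattices of [4, 5]. We borrow the doubling of sites from [11, 13], the decoration of bonds from [14], and the splitting of a spin 1 into two Ising spins from [15]. The new step is that a long ladder with an even number of segments acts exactly like two ferromagnetic chains in parallel.

We first describe the sites left open to the atoms. Let $\Gamma$ be the four-coordinated net with *nodes* $j\in\mathbb Z^3$ and the following *bonds*. Every $j$ is joined to $j\pm e_2$. It is also joined to $j\pm e_1$ if $j_2\equiv0,1\pmod 4$, and to $j\pm e_3$ otherwise. The planes
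$$j_1\in\mathbb Z+\tfrac12,\qquad j_2\in2\mathbb Z+\tfrac12,\qquad j_3\in\mathbb Z+\tfrac12$$
are mirrors of $\Gamma$. They cut it into *cells* of two adjacent nodes. The group they generate permutes the cells simply transitively, and a bond crosses each face of each cell.

Let $q\ge4$ be even, and divide every bond into $q$ *segments*. Replace each node or division point $x$ by a *rung*, that is, two adjacent sites $a_x,b_x$. Replace each segment $xy$ by two paths of the same odd length $\ell$, one from $a_x$ to $b_y$ and one from $b_x$ to $a_y$. Each bond thus becomes a *ladder*.

The resulting graph is bipartite, with the $a_x$ in sublattice A and the $b_x$ in sublattice B. Exchanging the two sites of every rung and the two paths of every segment is an automorphism $\iota$ which swaps A and B. We shall have $\ell=1$, except on at most two segments per ladder, where $\ell=3$ or $5$. Such a graph is realised by a set $\Lambda$ of lattice sites as follows.

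*The bcc lattice.* Write it as $\mathbb Z^3$ with neighbour vectors $\pm e_1,\dots,\pm e_4$, where $e_4=-e_1-e_2-e_3$. Work first in the plane $x_1=0$, with coordinates $(x_2,x_3)$, and take the boundaries of the squares $[0,3]\times[0,3]$ and $[-3,0]\times[-2,1]$. They share the rung $\{(0,0),(0,1)\}$, which is a node. They are segments with $\ell=5$, ending at the rungs $\{(3,2),(3,3)\}$ and $\{(-3,-2),(-3,-1)\}$.

Add the sites $[3,q+1]\times\{2,3\}$ and repeat with period $f=(q+4)e_2+4e_3$. This gives a chain of ladders. Translate the chain so that node $j$ lies at $qj_1e_1+j_2f+qj_3e_4$. Finally add all translates of the rung at $j$ along $e_1$ if $j_2\equiv0,1\pmod 4$, and along $e_4$ otherwise.

There are no unwanted contacts. Apart from the node itself, the only neighbours in the plane $x_1=0$ of the sites $(\pm1,0,0)$ and $(\pm1,0,1)$ are $(1,1)$, $(1,2)$, $(-1,0)$ and $(-1,-1)$. These lie inside the squares and are blocked. The same holds for ladders along $e_4$, since exchanging $e_1$ and $e_4$ is a lattice symmetry fixing the plane. For large $q$, ladders with no common node are a distance at least of order $q$ apart.

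*The sc lattice.* In the coordinates $(x_1,x_3)$ put $O=(0,0)$, $P=(0,1)$ and $Q=(1,0)$. Take a chain along $e_2$, with nodes $q$ segments apart. Its cross-section is $OP$ at the nodes with $j_2\equiv0,1\pmod4$ and $OQ$ at the others. Between unlike nodes it changes through the successive cross-sections
$$\dots,\ OP,\ OPQ,\ PQ,\ OPQ,\ OQ,\ \dots$$
The three middle ones form one segment with $\ell=3$, which we place $(q/2)$-th from the node of type $OP$. Repeat the chain with periods $qe_1$ and $qe_3$. Add all translates of the node rungs of type $OP$ along $e_1$, and of type $OQ$ along $e_3$. For large $q$ there are no other contacts.

In both cases $\Lambda$ is connected and periodic in three independent directions, and the pattern of lengths $\ell$ respects the mirrors of $\Gamma$. All sites outside $\Lambda$ are blocked.

A *box* consists of the node rungs in a cube of $L^3$ cells and the interiors of all ladders ending at them. With *free* boundaries the rungs at the outer ends of ladders are vacant. With *plus* boundaries their A sites are occupied. For even $L$ we also allow *periodic* boundaries. As in [5], we put $R=2(N_{\rm A}-N_{\rm B})/V$ and define the staggered density and staggered compressibility by
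$$m^\dagger=\langle R^2\rangle^{1/2},\qquad \chi^\dagger=V\langle R^2\rangle/4 .\tag{2}$$
The exponents are defined by $m^\dagger=L^{-\beta/\nu+o(1)}$ and $\chi^\dagger=L^{\gamma/\nu+o(1)}$ at the critical activity. The state of a rung is $s_x=n(a_x)-n(b_x)\in\{1,0,-1\}$, where $n$ is the occupation number.

Our result is the following.

**Theorem.** *Let $q$ be even and sufficiently large, and consider the gas (1) on $\Lambda$, in either lattice. There are an activity $z_c$, a compact interval $I$ with $z_c$ in its interior, and a zero-field Ising model on a connected three-dimensional periodic graph $H$ of bounded degree, with periodic pair couplings $J_{xy}(z)>0$ analytic on $I$, such that:*

*(a) For $z\in I$ and every box, $\Xi_V$ equals the Ising partition function times a product of explicit positive factors, one for each node and each ladder. The node variables $s_j$ have the joint law of $(\sigma_j+\sigma'_j)/2$, where $\sigma_j,\sigma'_j$ are two of the Ising spins.*

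*(b) For $z\in I$ and free or periodic boundaries, the total Ising spin $M$ satisfies*
$$c\langle M^2\rangle\le\langle(N_{\rm A}-N_{\rm B})^2\rangle\le C\langle M^2\rangle .$$

*(c) The gas has one Gibbs state for $0<z\le z_c$ and more than one for every $z>z_c$. Its spontaneous staggered density tends to zero as $z\downarrow z_c$. At $z_c$ the ferromagnet has zero spontaneous magnetisation and infinite susceptibility.*

*(d) At $z_c$, with free boundaries,*
$$cL^{-1}\le m^\dagger\le CL^{-1/2},\qquad cL\le\chi^\dagger\le CL^2 .$$
*The lower bounds also hold with periodic boundaries.*

Here and below $c,C$ are positive constants. They may depend on $q$, but not on $L$ or on $z\in I$.

We use two standard tools throughout. The first is Griffiths' inequalities [16]: products of spins in a ferromagnet with non-negative fields have non-negative means and covariances. Their means therefore increase with every coupling.

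The second is the FKG property of the gas on a bipartite graph [17, 18]. Call a function increasing if it increases with the occupations of A and decreases with those of B. In a finite volume, increasing functions have non-negative covariance. The states with plus boundaries decrease to a maximal Gibbs state $\mu^+$, and $\iota\mu^+$ is the minimal one.

Put $m^*_j=\mu^+(s_j)\ge0$. If all $m^*_j$ vanish, the two extreme states give ordered laws with equal means to the node variables, so these laws coincide. The node variables determine the conditional law inside the ladders. Hence the Gibbs state is unique if and only if all $m^*_j$ vanish.

We begin by summing over the interior of each ladder.

**Lemma 1.** *For every $z>0$ the node variables have weight proportional to*
$$\prod_j w_j^{s_j^2}\prod_{jk}\bigl(1+\tau_{jk}s_js_k+\kappa_{jk}s_j^2s_k^2\bigr),\tag{3}$$
*with $\tau_{jk}>0$, $\kappa_{jk}>0$ and $w_j\ge z/6^4$.*

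*Proof.* Let $Z_0,Z_1,Z_2$ be the partition functions of the interior of a path with none, one or both of its ends occupied. For $\ell=1,3,5$ they are respectively
$$(1,1,0),\qquad(1+2z,\ 1+z,\ 1),\qquad(1+4z+3z^2,\ 1+3z+z^2,\ 1+2z).$$
Put $g=Z_1/Z_0$ and $\epsilon=Z_0Z_2/Z_1^2$. Then $1/3\le g\le1$. Also $0\le\epsilon<1$, because $Z_1^2-Z_0Z_2=z^{\ell-1}$. As $z\to\infty$ we have $g=2/(\ell+1)+O(1/z)$ and $\epsilon=O(1/z)$.

A segment between rungs in states $s,t$ has weight $Z_0^2g^{s^2+t^2}S(s,t)$, where $S(s,t)=\epsilon$ if $st=-1$ and $S(s,t)=1$ otherwise. Absorb the factors $g$ into the rungs. Up to a constant, a ladder then contributes the matrix
$$T=S_1D_1S_2\cdots D_{q-1}S_q,\qquad D_r={\rm diag}(y_r,1,y_r),\qquad y_r=zg_rg_{r+1}.$$
This matrix has positive entries and commutes with $s\mapsto-s$. With $\rho=T_{+0}/T_{00}$ and $\rho'=T_{0+}/T_{00}$, it can therefore be written
$$T_{st}=T_{00}\,\rho^{s^2}\rho'^{\,t^2}(1+\tau st+\kappa s^2t^2).$$

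On odd functions of $s$, the matrices $S_r$ and $D_r$ act as multiplication by $1-\epsilon_r$ and $y_r$. On even functions, recorded by their values at $\pm1$ and at $0$, the matrices $S_r$, $D_r$ and $T$ act as
$$\begin{pmatrix}1+\epsilon_r&1\\2&1\end{pmatrix},\qquad\begin{pmatrix}y_r&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}T_{++}+T_{+-}&T_{+0}\\2T_{0+}&T_{00}\end{pmatrix}.\tag{4}$$
Put $Y=\prod y_r$ and $\Pi=Y\prod(1-\epsilon_r)$. The odd eigenvalue and the even determinant of $T$ give
$$T_{++}-T_{+-}=2T_{00}\rho\rho'\tau=\Pi,\qquad 2T_{00}^2\rho\rho'\kappa=(-1)^q\Pi .\tag{5}$$
Since $q$ is even, $\kappa=\tau/T_{00}>0$.

Finally, $w_j$ is $z$ times one factor $g\rho$ or $g\rho'$ from each of the four ladders at $j$. The inequality $S(0,t)\le S(1,t)+S(-1,t)$ gives $\rho,\rho'\ge1/2$. ∎

**Lemma 2.** *All $m^*_j$ vanish for $z\le q/4$. There is $\zeta_1\ge1$, independent of $q$, such that all $m^*_j$ are positive for $z\ge\zeta_1q$.*

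*Proof.* Take plus boundaries and condition on the set of nodes with $s_j\neq0$. The signs of these nodes form a ferromagnet whose random-cluster parameter on a bond is
$$p=1-T_{+-}/T_{++}=\Pi/T_{++}.$$
The mean sign at $j$ is the probability that $j$ is connected to the boundary. The random-cluster measure lies between independent bond percolations of densities $p/(2-p)$ and $p$ [19].

Keeping only the ladder configurations with no negative rung and at most one vacant rung gives $T_{++}\ge Y(1+\sum1/y_r)$. Thus $p\le z/(z+q-1)\le1/4$ for $z\le q/4$. There are at most $4\cdot3^{n-1}$ self-avoiding paths of length $n$ from a node, so the first claim follows.

A ladder configuration with given ends is determined by its vacant rungs, the sign following each of them, and the segments which join opposite signs. Therefore
$$T_{++}\le Y\prod(1+2/y_r)\prod(1+\epsilon_r).$$
Since $y_r\ge z/9$ and at most two $\epsilon_r$ are non-zero, $p\to1$ as $z/q\to\infty$, uniformly in $q$.

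Given all the other $s_k^2$, the odds for $s_j^2=1$ are at least $2w_j$. To see this, expand the four factors of (3) at $j$ and use the positivity of spin products. For large $z/q$ the connections therefore dominate an independent site-bond percolation with both densities close to 1. This percolates, because $\Gamma$ contains a periodic subdivision of the square lattice. ∎

From now on $I=[q/5,\,2\zeta_1q]$ and $z=q\zeta$.

**Lemma 3.** *As $q\to\infty$, uniformly for $\zeta\in[1/5,2\zeta_1]$,*
$$\tau\to e^{-2/\zeta},\qquad\kappa\to0,$$
*and $w_j/z$ tends to a positive constant. The derivatives in $\zeta$ converge as well.*

*Proof.* Let $\zeta$ range over a small complex neighbourhood of the interval. On even functions,
$$y_r^{-1}S_rD_r=\begin{pmatrix}1+\epsilon_r&1/y_r\\2&1/y_r\end{pmatrix}=E+O(1/z),\qquad E=\begin{pmatrix}1&0\\2&0\end{pmatrix}=E^2 .$$
All but at most four of these factors have $\epsilon_r=0$ and $y_r=z$. That common factor has eigenvalues $1+2/z+O(z^{-2})$ and $O(1/z)$, and its leading spectral projection is $E+O(1/z)$.

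The product of all $q-1$ factors therefore tends to $e^{2/\zeta}E$. Multiplying by $S_q$, we find that the last matrix in (4), divided by $Y$, tends to
$$e^{2/\zeta}\begin{pmatrix}1&1\\2&2\end{pmatrix}.$$
Hence $\rho,\rho'\to1/2$ and $|T_{00}|\to\infty$. The limits follow from (5), and Cauchy's formula gives the derivatives. ∎

*Proof of (a).* For large $q$ and $z\in I$, Lemmas 1 and 3 give $0<4\kappa<\tau^2$. The roots $u>v$ of $x^2-\tau x+\kappa$ are then real and positive, and
$$1+\tau st+\kappa s^2t^2=(1+ust)(1+vst).\tag{6}$$
Moreover $u\to e^{-2/\zeta}$ and $v\to0$, together with their derivatives. (For odd $q$, equation (5) would make $v$ negative.)

Fix $\lambda>0$ by $\tanh^2\lambda=e^{-1/(2\zeta_1)}$, so that $u<\tanh^2\lambda$ for large $q$. For $s,t\in\{1,0,-1\}$,
$$\sum_{\omega,\omega'=\pm1}e^{\lambda s\omega+b\omega\omega'+\lambda\omega't}=4\cosh b\,(\cosh\lambda)^{s^2+t^2}\bigl(1+st\tanh^2\!\lambda\,\tanh b\bigr).\tag{7}$$
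Each factor in (6) is thus produced by a chain of two Ising spins, with $\tanh b=u/\tanh^2\lambda$ or $\tanh b=v/\tanh^2\lambda$. Assign each chain spin to its adjacent node, so that a node has eight of them.

Now write $s_j=(\sigma_j+\sigma'_j)/2$, and couple $\sigma_j$ to $\sigma'_j$ with the strength $K_j$ given by
$$e^{2K_j}=2w_j/\cosh^8\lambda .$$
This coupling is positive for large $q$. It gives weight $e^{K_j}$ to $s_j=\pm1$ and weight $2e^{-K_j}$ to $s_j=0$. Together with the eight factors $(\cosh\lambda)^{s_j^2}$ from (7), it reproduces $w_j^{s_j^2}$ up to a constant.

We have obtained (3) from a ferromagnet $H$ with ten spins per node and couplings $K_j$, $\lambda/2$ and $b$. A vacant outer rung has the same effect as setting $b=0$ on the chains leading to it. Free, plus and periodic boundaries of the gas therefore become the same boundaries of $H$. ∎

*Proof of (b).* Put $\Delta=N_{\rm A}-N_{\rm B}$ and $\Sigma=\sum_js_j$. Both have mean zero, by the symmetry $\iota$. Since $\Sigma$ and $\Delta-\Sigma$ are increasing, FKG gives $\langle\Delta^2\rangle\ge\langle\Sigma^2\rangle$.

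Let $F$ be the conditional mean of $\Delta$ given the node variables. The ladders are conditionally independent, so $\langle\Delta^2\rangle\le\langle F^2\rangle+CL^3$. Changing one $s_j$ changes $F$ by a bounded amount, so $C\Sigma+F$ and $C\Sigma-F$ are increasing for a suitable $C$. Their covariance is non-negative, which means $\langle F^2\rangle\le C^2\langle\Sigma^2\rangle$. Also $\langle\Sigma^2\rangle\ge\sum_j\langle s_j^2\rangle\ge L^3$. Hence $\langle\Delta^2\rangle\le C\langle\Sigma^2\rangle$.

Every spin of $H$ at node $j$ is $\sigma_j$ or a neighbour of it. For $x$ at node $j$ and $y$ at node $k$, Griffiths' inequalities give $\langle\sigma_j\sigma_k\rangle\ge c\langle\sigma_x\sigma_y\rangle\ge0$. Thus $4\langle\Sigma^2\rangle\le\langle M^2\rangle\le C\langle\Sigma^2\rangle$. ∎

The couplings of $H$ need not all increase with $z$, so the uniqueness of the threshold requires an argument.

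**Lemma 4.** *For large $q$, each $m^*_i$ is non-decreasing on $I$.*

*Proof.* Take a box with plus boundaries and put
$$X_j={\rm Cov}(s_i,s_j^2),\qquad W_{jk}(r)={\rm Cov}(s_i,\ s_js_k-rs_j^2s_k^2).$$
By (3) and (6), with a dot denoting $d/d\zeta$,
$$\frac{d\langle s_i\rangle}{d\zeta}=\sum_j\frac{\dot w_j}{w_j}X_j+\sum_{jk}\left[\frac{\dot u\,W_{jk}(u)}{1-u^2}+\frac{\dot v\,W_{jk}(v)}{1-v^2}\right].\tag{8}$$
The quantities $X_j$, $W_{jk}(u)$ and $W_{jk}(v)$ are non-negative. Indeed, each is a positive multiple of the derivative of $\langle s_i\rangle$ in one coupling of $H$, except that $X_j=0$ at a boundary node.

Conditioning on $s_j=s_k=0$ removes all bonds at $j$ and $k$ from (3), and so cannot increase $\langle s_i\rangle$. Hence ${\rm Cov}\bigl(s_i,(1-s_j^2)(1-s_k^2)\bigr)\le0$, which also holds trivially if one end is a boundary node. Equivalently, ${\rm Cov}(s_i,s_j^2s_k^2)\le X_j+X_k$. It follows that
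$$0\le W_{jk}(v)\le W_{jk}(u)+X_j+X_k .$$
By Lemma 3, $\dot w_j/w_j\to1/\zeta$, $\dot u\to2\zeta^{-2}e^{-2/\zeta}$ and $\dot v\to0$, uniformly. Therefore (8) is non-negative for large $q$, whatever the box. ∎

We now fix $q$. By Griffiths' inequalities, the spontaneous magnetisations of the spins of $H$ are all zero or all positive. Lemmas 2 and 4 then give $z_c\in[q/4,\zeta_1q]$ with uniqueness for all $z<z_c$ and coexistence for all $z>z_c$.

To treat $z_c$ itself we need an infrared bound. The usual Fourier form [20] does not apply directly to $H$, which has twenty spins per cell. We combine Gaussian domination [20] at one mirror with the folding of [21]. Superscripts f and + denote the free and plus states of $H$, in infinite volume unless a set is indicated.

**Lemma 5.** *For $z\in I$ with $z\le z_c$, the total spin of any cube of $L^3$ cells satisfies $\langle M^2\rangle^{\rm f}\le CL^5$.*

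*Proof.* Let $\theta$ be a mirror reflection. It preserves the couplings, and every edge of $H$ crossing the mirror joins some $x$ to $\theta x$. Hence the free state is reflection positive: $\langle F\,\theta F\rangle\ge0$ for real $F$ supported on one side.

For $x$ on one fixed side, put $t_x=\sigma_x-\sigma_{\theta x}$. We derive (9) and (10) in a finite $\theta$-symmetric box and then let the box grow.

Let $J_x$ be the couplings of the crossing edges. Let $\psi(\xi)$ be the partition function of one half, with the spins at the ends of these edges fixed to $\xi$. The function
$$Z(h)=\sum_{\xi,\xi'}\psi(\xi)\psi(\xi')\exp\Bigl[-\tfrac12\sum_xJ_x(\xi_x-\xi'_x-h_x)^2\Bigr]$$
is the Fourier transform of a positive measure, so $Z(h)\le Z(0)$. At second order in $h$ this reads $\langle(\sum J_xh_xt_x)^2\rangle\le\sum J_xh_x^2$. For any finite set $X$ of ends of crossing edges we obtain
$$\Bigl\langle\Bigl(\sum_{x\in X}t_x\Bigr)^2\Bigr\rangle\le C|X| .\tag{9}$$

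Next, condition on all the sums $\sigma_x+\sigma_{\theta x}$. The signs of $t$ on $U=\{x:t_x\ne0\}$ form a zero-field ferromagnet with couplings $2J_{xy}$. Let $G_U$ be its two-point function, set to zero outside $U$. Then $\langle t_xt_y\rangle=4\langle G_U(x,y)\rangle$.

If $x$ and $x'$ are neighbours on the chosen side, Griffiths' inequalities give
$$G_U(x',y)\le\coth(2J_{xx'})\,G_{U\cup\{x\}}(x,y).$$
When $x\notin U$, flipping $\sigma_x$ changes $U$ into $U\cup\{x\}$. This map is injective and changes probabilities by a bounded factor. Hence
$$0\le\langle t_{x'}t_y\rangle\le C\langle t_xt_y\rangle .\tag{10}$$
Each cell is connected and has a crossing edge on each face. By repeated use of (10), the bound (9) extends to sets $X$ of arbitrary spins in the cells adjacent to the mirror.

Index the cells by $n\in\mathbb Z^3$. Choose a spin in cell $0$, and let $\phi_n$ be its image in cell $n$ under the reflection group. Fix a coordinate direction and a transverse $L\times L$ square. Let $\Phi_k$ be the sum of the $\phi_n$ over that square in layer $k$, and put $d_k=\Phi_k-\Phi_{k+1}$. We have shown that $\langle d_k^2\rangle\le CL^2$.

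Suppose $l-k$ is positive and even. The mirror sending layer $r$ to layer $k+l+1-r$ has $d_k$ on one side and maps it to $-d_l$. Reflection positivity gives $\langle d_kd_l\rangle\le0$. Summing the even and odd indices separately, we get
$$\langle(\Phi_k-\Phi_{k+L})^2\rangle\le CL^3 .$$

Sum this over $L$ consecutive values of $k$, using the triangle inequality. The averages of $\phi$ over two adjacent cubes of side $L$ then differ by at most $CL^{-1/2}$ in root mean square. The same follows for a cube of side $2L$ and any of its eight subcubes.

For $z<z_c$ the spontaneous magnetisation vanishes, so correlations tend to zero at large distance. The average over a cube of side $2^rL$ therefore tends to zero in mean square as $r\to\infty$. By telescoping, the average over a cube of side $L$ has root mean square at most
$$\sum_{r\ge0}C(2^rL)^{-1/2}\le C'L^{-1/2}.$$
Summing over the twenty choices of spin proves the lemma for $z<z_c$.

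Free correlations in a finite volume are continuous in $z$ and increase with the volume. The bound therefore passes to $z_c$. ∎

*Proof of (d).* The upper bounds follow from (b), Lemma 5 and Griffiths' inequalities, since $V$ is of order $L^3$.

For the lower bounds, let $B_r$ be the cube of cells of radius $r\ge1$ about cell $0$, and let $\partial B_r$ be its outermost layer of cells. For $x$ in cell $0$, the Simon–Lieb inequality [22] states that
$$\langle\sigma_x\rangle^+\le\sum_{y\in\partial B_r}\langle\sigma_x\sigma_y\rangle^{\rm f}_{B_r}\langle\sigma_y\rangle^+ .$$
For $z>z_c$, apply it to a spin $x$ of maximal magnetisation. This gives
$$\sum_{x\in{\rm cell}\ 0}\ \sum_{y\in\partial B_r}\langle\sigma_x\sigma_y\rangle^{\rm f}_{B_r}\ge1 .\tag{11}$$
By continuity, (11) holds at $z_c$, and by symmetry it holds about every cell. Sum it over $r\le L/4$ and over the cells at distance more than $L/4$ from the faces of the box. Griffiths' inequalities give $\langle M^2\rangle\ge cL^4$, for free or periodic boundaries. Now apply (b). ∎

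*Proof of (c).* The susceptibility of $H$ at $z_c$ is infinite by (11). To show that its spontaneous magnetisation vanishes there, we apply the argument of Aizenman, Duminil-Copin and Sidoravicius [23], with Lemma 5 as input.

A current assigns integers $n_e\ge0$ to the edges and has weight $\prod J_e^{n_e}/n_e!$. Its sources are the vertices of odd total degree. On a finite set $B\subset H$, take two independent currents without sources in $B$, one for free and one for plus boundaries. Call an edge open if either current is positive on it, and write $\mathbb P_B$ for the law of the open edges.

The switching lemma [23], which holds on any finite graph, gives for $x,y\in B$ and large $B$
$$\mathbb P_B(x\leftrightarrow y\text{ in }B)=\langle\sigma_x\sigma_y\rangle^{\rm f}_B\,\langle\sigma_x\sigma_y\rangle^+_B,\tag{12}$$
$$0\le\langle\sigma_x\sigma_y\rangle^+_B-\langle\sigma_x\sigma_y\rangle^{\rm f}_B\le C_{xy}\,\mathbb P_B(x\leftrightarrow H\setminus B).\tag{13}$$
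In (13), switching expresses the difference as the normalised weight of the pairs in which the second current has sources $x,y$ and these are not connected inside $B$. Then $x$ is connected to the boundary. Reverse the parity of the second current along a fixed path from $x$ to $y$, making its edges positive. This removes the sources at a cost $C_{xy}$ independent of $B$.

The probability that all edges of a finite set $\mathcal E$ are closed is the product of the free and plus means of $\exp(-\sum_{xy\in\mathcal E}J_{xy}\sigma_x\sigma_y)$. Hence $\mathbb P_B$ converges to a periodic law $\mathbb P$. Given all other edges, an edge $e$ is open with probability at least $1-1/\cosh J_e$. The Burton–Keane theorem [24] says that a periodic percolation with this property has at most one infinite cluster.

Let $x,y$ be translates of one spin $o$. By uniqueness and (12),
$$\mathbb P(x\leftrightarrow\infty,\ y\leftrightarrow\infty)\le\langle\sigma_x\sigma_y\rangle^{\rm f}.$$
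Average over such $x,y$ in a cube of side $L$. The Schwarz inequality and Lemma 5 give $\mathbb P(o\leftrightarrow\infty)^2\le C/L$, so there is no infinite cluster.

By (13), the free and plus two-point functions now coincide. Averaging the inequality $(\langle\sigma_o\rangle^+)^2\le\langle\sigma_x\sigma_y\rangle^+$ in the same way gives $\langle\sigma_o\rangle^+=0$. Thus all $m_j^*$ vanish at $z_c$, and the gas has one Gibbs state there.

The spontaneous staggered density is the mean of $R$ over one period in the state $\mu^+$. It is non-negative and vanishes at $z_c$. It is also a decreasing limit of continuous functions of $z$, hence upper semicontinuous. It therefore tends to zero as $z\downarrow z_c$. ∎

We compare the theorem with the numerical estimates. By (b), the exponents defined from (2) exist exactly when those of the ferromagnet do, and then they are equal. This includes periodic boundaries, as used in [5]. By (d), with free boundaries,
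$$\tfrac12\le\beta/\nu\le1,\qquad1\le\gamma/\nu\le2 .$$
These intervals contain the Ising estimates $\beta/\nu=0.518(7)$ and $\gamma/\nu=1.9828(57)$ [25]. They exclude $0.311(8)$ and $2.38(2)$.

Three things are not proved here. We do not determine the critical behaviour of the bcc or sc lattice without blocked sites. We do not prove the upper bounds in (d) for periodic boundaries. Nor do we prove that different three-dimensional Ising ferromagnets share their exponents, which is the universality hypothesis itself.

In conclusion, both cubic lattices contain periodic sets of sites on which the hard-sphere gas, with one activity and two equivalent sublattices, has a single continuous ordering transition. That transition is exactly the critical point of a three-dimensional Ising ferromagnet. If such gases form one universality class, as the comparison of lattices in [5] supposes, then that class contains an Ising ferromagnet.
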